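\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\QC}{\on{QC}}
\newcommand{\DCoh}{\on{DCoh}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Loc}{{\mathcal Loc}}
\newcommand{\Sing}{T^{*-1}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\Cyl}{\mathit{Cyl}}
\newcommand{\St}{\mathit{St}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cM{\mathcal M}
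\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cW{\mathcal W}

\begin{document}

\title{A converse to Betti spectral gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. Ben-Zvi and Nadler showed that coherent sheaves with nilpotent singular support on the parabolic $G$-character stacks of surfaces glue over the affine Hecke category. We prove that this property characterizes them. Any system of categories on surfaces that carries Wilson line and affine Hecke operators, obeys the gluing formula, and is standard on the disk and the cylinder, consists of the Betti spectral categories twisted by gerbes of order two. We list the possible twists. There are finitely many, and none is nontrivial when $G$ is simply connected. Thus the pair of pants and the M\"obius band need no separate computation. Up to these twists, the Betti Geometric Langlands correspondence, with tame ramification and on non-orientable surfaces, is a consequence of the gluing axioms for automorphic categories.
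\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the spectral side of the Betti Geometric Langlands correspondence is determined by its behavior under cutting and pasting. The statement comes first. Motivation and earlier work follow.

Fix a connected complex reductive group $G$ and a Borel subgroup $B$. Write $\bG=G/G$ and $\bB=B/B$ for the adjoint quotients, and
$$
\cH=\QC^!(\St),\qquad \St=\bB\times_\bG\bB,
$$
for the affine Hecke category. A \emph{surface} will mean a nonempty compact topological surface $S$, orientable or not, with a parametrization of each boundary circle. Let $\Loc_G(S)$ be the derived stack of $G$-local systems on $S$, and let $\Loc_G(S,\partial S)$ be its version with a $B$-reduction along $\partial S$. The \emph{Betti spectral category}
$$
\cB(S)=\QC^!_\cN(\Loc_G(S,\partial S))
$$
consists of ind-coherent sheaves with nilpotent singular support. Its compact objects form $\DCoh_\cN(\Loc_G(S,\partial S))$. If $S$ has $n$ boundary circles, then $\cB(S)$ is a module over the monoidal category
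$$
\cH(S)=\QC(\Loc_G(S))\ot_{\QC(\bG^n)}\cH^{\ot n},
$$
which combines Wilson lines in the interior with Hecke operators on the boundary.

Suppose $\tilde S$ is obtained from $S$ by identifying two boundary circles by their parametrizations. An $\cH(S)$-module $\cM$ then gives an $\cH(\tilde S)$-module $\cM\ot_{\cH\ot\cH}\cH$, its Hochschild homology with respect to these circles. The gluing theorem of Ben-Zvi and Nadler \cite{BN} says that this operation takes $\cB(S)$ to $\cB(\tilde S)$. We turn that theorem into a definition.

\begin{definition}\label{def}
A \emph{Verlinde system} assigns to each surface $S$ a compactly generated $\cH(S)$-module $\cA(S)$, in such a way that there exist equivalences of modules
\begin{enumerate}
\item[(V1)] $\cA(S)\simeq\cA(S')$ over each homeomorphism $S\simeq S'$ that respects the parametrizations;
\item[(V2)] $\cA(S\sqcup S')\simeq\cA(S)\ot\cA(S')$;
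\item[(V3)] $\cA(\tilde S)\simeq\cA(S)\ot_{\cH\ot\cH}\cH$ for each gluing of two boundary circles;
\item[(V4)] $\cA(D)\simeq\cB(D)$ and $\cA(\Cyl)\simeq\cB(\Cyl)=\cH$, for the disk $D$ and the cylinder $\Cyl=S^1\times[0,1]$.
\end{enumerate}
One defines Verlinde systems on orientable surfaces in the same way, still allowing all homeomorphisms in (V1).
\end{definition}

No compatibility among these equivalences is required. Nor do we assume a duality, a $t$-structure, a Whittaker object, finiteness of morphism spaces, or any functor relating $\cA(S)$ to $\cB(S)$.

There are a few ways to modify $\cB$. Put $\pi=\pi_1(G)\ot\ZZ/2$. The monodromy around the $i$th boundary circle defines a class $m_i\in H^1(\Loc_G(S),\pi)$. Choose
$$
\text{a symmetric form } b\colon\pi\ot\pi\to\ZZ/2,\qquad \beta\in\Hom(\pi_1(G)_{\mathrm{tors}},\ZZ/2),
$$
and regard $\beta$ as a Brauer class on $BG$. For connected $S$ with $n$ boundary circles, let $\cG^{b,\beta}_S$ be the category of quasicoherent sheaves on $\Loc_G(S)$ twisted by
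\begin{equation}\label{theta}
\sum_{i<j}b(m_i,m_j)+(\chi(S)+n)\,\beta .
\end{equation}
Here $\beta$ is pulled back by restriction to a point of $S$. For disconnected $S$, add the classes of the components. Our main result is a complete classification.

\begin{theorem}[Theorem~\ref{classification} below]\label{intro main}
For every Verlinde system $\cA$ there is a unique pair $(b,\beta)$ such that, for every surface $S$, there is an equivalence of $\cH(S)$-modules
$$
\cA(S)\simeq\QC^!_\cN(\Loc_G(S,\partial S))\ot_{\QC(\Loc_G(S))}\cG^{b,\beta}_S .
$$
Every pair occurs. Verlinde systems on orientable surfaces are classified in the same way by $b$ alone.
\end{theorem}

In particular $\cA(S)\simeq\cB(S)$ for all $S$ when $\pi_1(G)$ is finite of odd order. For any $G$, the same holds when $S$ is connected and orientable with at most two boundary circles.

\begin{remark}[Application: Betti Geometric Langlands]\label{application}
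The Betti conjecture \cite{BetGL} identifies $\cB(S)$ with the category of nilpotent sheaves on the moduli of $G^\vee$-bundles, with unipotent reductions at the punctures, on a curve of topological type $S$. Non-orientable surfaces correspond to real curves without real points. The strategy proposed in \cite{BN,BetGL,NYpants} has two steps: prove gluing for the automorphic categories, and compute them on the elementary pieces. Among these pieces, the disk and the cylinder belong to the local theory, but the pair of pants and the M\"obius band appeared to be independent problems.

Theorem~\ref{intro main} removes these two problems. \emph{If the automorphic categories satisfy (V1)--(V4), then the Betti correspondence holds up to the twist \eqref{theta}, and it holds exactly when $G^\vee$ is adjoint.} The conclusion includes all non-tempered objects. For the pair of pants, the proof uses the axioms only on spheres with at most four holes.

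We do not prove that the automorphic categories satisfy the axioms, so this application is conditional. For complex curves, Nadler and Yun constructed the Wilson line action \cite{NYaction} and a gluing functor, which they conjecture to be an equivalence \cite{NYglue}. Dhillon and Taylor \cite{DT} identified $\cH$ with its automorphic counterpart. F\ae rgeman and Kj\ae rsgaard \cite{FK} proved local constancy over the moduli of unpunctured curves.
\end{remark}

To reach sheaves with nonzero singular support, we use the following general assertion about convolution categories. Let $X\to L$ be a projective map of smooth stacks and put $\cR=\QC^!(X\times_LX)$. Exchanging the two factors makes a left $\cR$-module $\cM$ into a right module $\cM^\tau$.

\begin{theorem}[Theorem~\ref{squares} below]\label{intro squares}
Let $\Phi\colon\cM\to\cM'$ be a functor of compactly generated $\cR$-modules that preserves compact objects. If
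$$
\Phi\ot\Phi\colon\cM^\tau\ot_\cR\cM\longrightarrow\cM'^\tau\ot_\cR\cM'
$$
is fully faithful, or an equivalence, then so is $\Phi$.
\end{theorem}

\subsubsection{Ramification}
The equivalences of Theorem~\ref{intro main} are linear over $\cH$ at each boundary circle, so they persist after tensoring with any $\cH$-module. By \cite[Corollary 1.5]{BN}, such modules encode general ramification conditions, Stokes data among them. The ramified categories produced by a Verlinde system are therefore the spectral ones, up to the same twist.

\subsection{Topological field theory interpretation}
This subsection is informal. Forget singular supports and Borel reductions, and think of the category of a pair of pants as a family of categories $P_{g,h}$ indexed by two monodromies. Two decompositions of the four-holed sphere give
$$
P_{g,h}\ot P_{gh,h^{-1}}\simeq P_{h,h^{-1}}\ot P_{g,1}.
$$
Each factor on the right has a boundary circle with trivial monodromy. Filling in that circle leaves a cylinder, so both factors are trivial. Hence $P_{g,h}$ is invertible, and the family is a gerbe. Topologically, the double of a surface bounds a handlebody, over which the double of every local system extends. In this form the argument does not need an orientation.

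This reasoning sees only quasicoherent sheaves. The category $\cB(S)$ is not invertible over $\Loc_G(S)$, and Hecke operators do not generate it from quasicoherent sheaves. Theorem~\ref{intro squares} replaces invertibility: it lets us test a comparison functor on the double.

\subsubsection{Earlier work}
The unramified Betti correspondence for complex curves was proved by Gaitsgory, Raskin and their collaborators \cite{GLC}, together with its de Rham form. Nadler and Yun \cite{NYpants} computed the pair of pants for $SL_2$ and $PGL_2$, and Chen \cite{Chen} treats the twistor line. We use none of these results.

Several of our ideas have precedents. Invertibility forced by associativity occurs for graded extensions of fusion categories \cite{ENO}. Schommer-Pries \cite{SP} deduces invertibility of an extended field theory from its value on a torus. Kinnear \cite{Kin} shows that skein categories at roots of unity are invertible over the character stack. Theorem~\ref{intro main} can be viewed as a reductive, non-semisimple relative of the description of $(3+1)$-dimensional topological orders as twisted finite gauge theories \cite{LKW,JF}. Temperedness was introduced in \cite{AG}, and Proposition~\ref{tempered} contains an axiomatic analogue of its independence of the point \cite{FR}. Extending a functor from the tempered part by its values on compact objects follows the first paper of \cite{GLC}.

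\subsection{Summary of sections}
Section~\ref{s:rec} fixes conventions and states the results we quote. Section~\ref{s:squares} proves Theorem~\ref{intro squares}. Section~\ref{s:main} shows, by doubling, that a Verlinde system agrees with $\cB$ up to a twist on each surface. Section~\ref{s:twists} determines the twists.

\section{Recollections}\label{s:rec}

We work over $\mathbb C$. Categories are compactly generated presentable dg categories, and functors preserve colimits. Stacks are derived quotients of quasi-projective schemes by linearized actions of affine algebraic groups. For these, $\QC$ takes fiber products to relative tensor products \cite{BFN}. We abbreviate $\ot_{\QC(L)}$ to $\ot_L$.

\subsection{Rigid monoidal categories}
A monoidal category $(\cR,\star)$ is rigid if its unit is compact and its compact objects have left and right duals. For objects $m,m'$ of an $\cR$-module, write $[m,m']\in\cR$ for their internal Hom. We need two facts from \cite[Chapter 1, \S9]{GR}.
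\begin{enumerate}
\item[(R1)] Compact objects of $\cR$ act by functors that preserve compact objects. If a linear functor preserves compact objects, its right adjoint preserves colimits and is linear.
\item[(R2)] The objects $m\ot n$, with $m$ and $n$ compact, are compact generators of a relative tensor product over $\cR$. For such $m,n$ and arbitrary $m',n'$, the natural map
$$
\Hom_\cR(1,[m,m']\star[n,n'])\longrightarrow\Hom(m\ot n,m'\ot n')
$$
is an isomorphism.
\end{enumerate}
An \emph{embedding} is a fully faithful linear functor that preserves compact objects. By (R1), its right adjoint is a linear retraction, and embeddings are stable under relative tensor products.

\subsection{Singular support}
Let $Z$ be quasi-smooth. Arinkin and Gaitsgory \cite{AG} attach to a closed conic subset $\Lambda\subset\Sing_Z$ a full subcategory $\QC^!_\Lambda(Z)$ of the category $\QC^!(Z)$ of ind-coherent sheaves. Its inclusion has a right adjoint $\RG_\Lambda$. We use the following properties.
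\begin{enumerate}
\item[(S1)] The zero section corresponds to $\QC(Z)\subset\QC^!(Z)$. The right adjoint $\Psi\colon\QC^!(Z)\to\QC(Z)$ restricts to the usual fully faithful inclusion of $\DCoh(Z)$.
\item[(S2)] For quasi-smooth $Z_1,Z_2$ over a smooth stack $L$, external product gives an embedding
$$
\QC^!(Z_1)\ot_L\QC^!(Z_2)\hookrightarrow\QC^!(Z_1\times_LZ_2).
$$
Its image is defined by the codirections pulled back from $Z_1\times Z_2$ \cite[Proposition 2.1.9]{BNP}. It is an equivalence if $Z_2\to L$ is smooth, or if $L=BG$.
\item[(S3)] For a closed embedding $f\colon Z\to Z'$, let $f_*\Lambda\subset\Sing_{Z'}$ be the set of codirections at points of $Z$ that pull back into $\Lambda$. Then $f_*\QC^!_\Lambda(Z)$ generates $\QC^!_{f_*\Lambda}(Z')$ \cite[\S7]{AG}.
\item[(S4)] Let $Z$ be the derived zero locus of a map from a smooth affine scheme $U$ to a vector space $V$, so that $\Sing_Z\subset U\times V^*$. Morphism complexes in $\QC^!(Z)$ are dg modules over $\cO(U)\ot\on{Sym}(V[-2])$, compatibly with external products. For coherent $y$, the complex $\Hom(y,\RG_\Lambda F)$ is the local cohomology of $\Hom(y,F)$ along $\Lambda$ \cite[\S5]{AG}.
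\end{enumerate}

\subsection{Convolution and gluing}
Let $X\to L$ be a projective map of smooth stacks, and put $Z=X\times_LX$. Convolution on $\QC^!(Z)$ is
$$
A\star A'=p_{13*}\delta^*(A\boxtimes A'),\qquad \delta\colon X\times_LX\times_LX\to Z\times Z .
$$
This is a rigid monoidal category, linear over $\QC(L)$ \cite{BNP,BCHN}. Exchange of the two factors is an anti-involution $\tau$, which we use to identify left and right modules. In particular $\cH$ is rigid, and hence so is each $\cH(S)$.

Write $p\colon\bB\to\bG$ for the projection, and $\cW$ for the $\cH$-module $\QC(\bB)$.

\begin{theorem}[{\cite[Theorem 3.1, Corollary 4.2]{BN}}]\label{BN}
The categories $\cB(S)$ form a Verlinde system. The pairing $(E,F)\mapsto p_*(E\ot F)$ induces an equivalence $\cW\ot_\cH\cW\simeq\QC(\bG)$.
\end{theorem}

The gluing functor of \cite{BN} is built by pullback and pushforward along base changes of maps that involve only the two glued circles. It therefore commutes with Hecke operators on the other circles, as (V3) requires. The second assertion is the case of their Theorem 3.1 in which the bimodule is $\Perf(\bB\times\bB)$.

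If every component of $S$ has boundary, then $\Loc_G(S)$ is smooth. Moreover a codirection of $\Loc_G(S,\partial S)$ is a flat coadjoint section annihilating the Borel subalgebra on the boundary, so it is nilpotent. In this case $\cB(S)=\QC^!(\Loc_G(S,\partial S))$.

\subsection{Tempered modules}\label{s:temp}
The inclusion $\cW\ot_\bG\cW=\QC(\St)\hookrightarrow\cH$ is an embedding of bimodules. For an $\cH$-module $\cM$, set
$$
\cM^\flat=\cW\ot_\cH\cM,\qquad \cM^0=\QC(\St)\ot_\cH\cM=\cW\ot_\bG\cM^\flat .
$$
Then $\cM^0\hookrightarrow\cM$ is an embedding. We call $\cM^0$ the \emph{tempered part}, denote the right adjoint by $\Psi$, and call $\cM$ tempered if $\cM^0=\cM$. Linear functors commute with this adjunction. So a module that embeds in a tempered module is tempered. By Theorem~\ref{BN}, $\cW$ is tempered and $(\cM^0)^\flat=\cM^\flat$. When several copies of $\cH$ act, these operations refer to all copies unless we specify otherwise.

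For example, let $L$ be a smooth stack over $\bG^n$, and put $Y=L\times_{\bG^n}\bB^n$. Then
\begin{equation}\label{example}
\QC^!(Y)^0=\QC(Y),\qquad\QC^!(Y)^\flat=\QC(L).
\end{equation}
Indeed $\QC(Y)=\cW^{\ot n}\ot_{\bG^n}\QC(L)$ is tempered. Conversely, with $q\colon Y\to L$ the projection, the tempered part is generated by objects $E\ot q^*q_*(F\ot c)$, where $E,F$ are perfect and $c$ is coherent. These are perfect because $L$ is smooth. Thus the two meanings of $\Psi$ agree.

\subsection{Twists}\label{s:gerbes}
A \emph{twist} on a stack $L$ is a compactly generated $\QC(L)$-module $\cG$ such that $\cG\ot_L\cG\simeq\QC(L)$. Twists can be pulled back and multiplied. A class in $H^2(L,\ZZ/2)$ defines a twist, namely its category of twisted sheaves.

For $L=G^n/G$, this construction gives
\begin{equation}\label{brauer}
\{\text{twists on }L\}/\!\simeq\ \ =\ H^2(L,\ZZ/2)/c_1(\Pic L).
\end{equation}
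Indeed, compactly generated invertible module categories over a scheme are \'etale locally trivial \cite{Toen}, and module categories over $L$ satisfy descent from an atlas \cite{Ga}. Their local automorphisms are shifted line bundles. Since $H^1_{\text{\'et}}(L,\ZZ)=0$, they are classified by $H^2_{\text{\'et}}(L,\mathbb G_m)$. The Kummer sequence identifies the $2$-torsion in this group with \eqref{brauer}.

\section{Tensor squares of modules}\label{s:squares}

Let $X\to L$ be a projective map of smooth stacks, $Z=X\times_LX$, and $\cR=\QC^!(Z)$.

\begin{theorem}\label{squares}
Let $\Phi\colon\cM\to\cM'$ be an $\cR$-linear functor that preserves compact objects. If $\Phi\ot\Phi\colon\cM^\tau\ot_\cR\cM\to\cM'^\tau\ot_\cR\cM'$ is fully faithful, or an equivalence, then so is $\Phi$.
\end{theorem}

\begin{proof}
Let $m,m'$ be objects of a module, with $m$ compact, and put $A=[m,m']$. For compact $x,h\in\cR$ we have $[xm,hm']=h\star A\star x^\vee$. So (R2) gives
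\begin{equation}\label{kunneth}
\Hom(m\ot xm,\ m'\ot hm')\simeq\Hom_\cR(x,\ \tau(A)\star h\star A).
\end{equation}

Suppose $\Phi\ot\Phi$ is fully faithful, and let $\varphi\colon[m,m']\to[\Phi m,\Phi m']$ be the natural map. By \eqref{kunneth}, $\tau(\varphi)\star h\star\varphi$ is invertible for every compact $h$. Proposition~\ref{cancel} below shows that $\varphi$ is invertible. Applying $\Hom(1,-)$, we find that $\Phi$ is fully faithful.

Suppose now that $\Phi\ot\Phi$ is an equivalence, and let $n\in\cM'$ be right orthogonal to the image of $\Phi$. Then $[\Phi m,n]=0$ for all compact $m$. By (R2), each $n\ot hn$ is right orthogonal to the image of $\Phi\ot\Phi$, so it vanishes. For compact $d\in\cM'$ and $A=[d,n]$, formula \eqref{kunneth} gives $\tau(A)\star h\star A=0$. Proposition~\ref{cancel}, applied to $0\to A$, gives $A=0$. Hence $n=0$, and $\Phi$ is essentially surjective.
\end{proof}

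The remaining proposition reduces to a fact of linear algebra: a linear map is bijective if its tensor square is. The reduction uses graded residue fields, as in the support theory of \cite{BIK}.

\begin{prop}\label{cancel}
Let $\varphi$ be a morphism in $\cR$. If $\tau(\varphi)\star h\star\varphi$ is invertible for every compact $h$, then $\varphi$ is invertible.
\end{prop}

\begin{proof}
The hypothesis extends to all $h$ by colimits. Pullback along a smooth map from an affine scheme to $L$ is monoidal, and its image generates. So the hypothesis survives this pullback, and the conclusion can be checked on such charts. We may therefore assume that $L$ is affine, with an \'etale map to a vector space $V$. Let $u\colon X\to V$ be the composite. Then $Z$ is open and closed in the derived zero locus of $u(x_1)-u(x_2)$, and
$$
\Sing_Z=\{(x_1,x_2,\xi)\in Z\times V^*:\ du_{x_1}^*\xi=du_{x_2}^*\xi=0\}.
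$$
The involution $\tau$ sends $(x_1,x_2,\xi)$ to $(x_2,x_1,-\xi)$.

Let $F$ be the cone of $\tau(\varphi)\boxtimes\varphi$. Take for $h$ the pushforward of $E\in\Perf(X)$ along the diagonal. The hypothesis reads $p_{13*}(\delta^*F\ot p_2^*E)=0$. So $\delta^*F$ is right orthogonal to all objects $p_{13}^*y\ot p_2^*E^\vee$ with $y\in\DCoh(Z)$. By (S2), these generate $\QC^!_\Lambda(X\times_LX\times_LX)$, where $\Lambda$ consists of the codirections pulled back by $p_{13}$.

The map $\delta$ is a quasi-smooth closed embedding, so $\delta^!$ and $\delta^*$ differ by a shifted line bundle. By (S3), we get $\RG_{\delta_*\Lambda}F=0$. The equation $u(x_1)-u(x_3)$ is the sum of the two equations of the triple product. Hence
$$
\delta_*\Lambda=\{((x_1,x_2,\xi),(x_2,x_3,\xi))\}\subset\Sing_Z\times\Sing_Z .
$$
Restrict to the closed subset $x_1=x_3$ and apply $\tau$ to the first factor. We obtain
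\begin{equation}\label{antidiagonal}
\RG_{\Delta^-}\on{Cone}(\varphi\boxtimes\varphi)=0,\qquad \Delta^-=\{((z,-\xi),(z,\xi))\}.
\end{equation}

Now restrict to an affine open $U\subset X\times X$ on which $Z$ is the whole zero locus of $u(x_1)-u(x_2)$. Put $R=\cO(U)\ot\on{Sym}(V[-2])$, and let $\iota$ be the involution of $R$ induced by $-1$ on $V$. For $y\in\DCoh(Z\cap U)$, the map $f=\Hom(y,\varphi)$ is a morphism of dg $R$-modules. It suffices to show that each such $f$ is invertible. By \eqref{antidiagonal} and (S4), the cone of $f\ot_{\mathbb C}f$ has zero local cohomology along the graph of $\iota$. Its derived restriction to that graph then vanishes. In other words, $\iota^*f\ot_Rf$ is invertible.

Let $\mathfrak p\subset R$ be a homogeneous prime, and let $\kappa$ be obtained from $R/\mathfrak p$ by inverting all nonzero homogeneous elements. Since $\iota$ acts by a sign in each degree, it acts on $\kappa$. All graded $\kappa$-modules are free. So the map $g=H^*(f\ot_R\kappa)$ has the property that $\iota^*g\ot_\kappa g$ is bijective. A nonzero kernel or cokernel of $g$ would give one for $\iota^*g\ot_\kappa g$, so $g$ is bijective. Thus $N=\on{Cone}(f)$ satisfies $N\ot_R\kappa=0$ for every $\mathfrak p$.

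Suppose $N\ne0$. Choose a homogeneous ideal $J$ that is maximal subject to $N\ot_RR/J\neq0$. For homogeneous $a\notin J$, consider the sequence
$$
0\to R/(J:a)\xrightarrow{\ a\ }R/J\to R/(J,a)\to0 .
$$
Its last term is killed by $N\ot_R-$. Hence its first term is not, and $(J:a)=J$ by maximality. So $J$ is prime and each such $a$ acts invertibly on $N\ot_RR/J$. Then $N\ot_RR/J=N\ot_R\kappa=0$ for $\mathfrak p=J$, a contradiction.
\end{proof}

\section{Doubling parabolic local systems}\label{s:main}

Fix a Verlinde system $\cA$. Call a surface $S$ \emph{standard} if there is a twist $\cG_S$ on $\Loc_G(S)$ and an equivalence of $\cH(S)$-modules $\cA(S)\simeq\cB(S)\ot_{\Loc_G(S)}\cG_S$.

\begin{theorem}\label{standard}
Every surface is standard.
\end{theorem}

By the axioms and Theorem~\ref{BN}, disjoint unions and gluings of standard surfaces are standard, and the twist of a glued surface is pulled back from the pieces. Every surface is glued from disks, pairs of pants and two-holed projective planes. Orientable surfaces need only the first two, and our argument for the pair of pants will use only orientable surfaces.

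For the rest of the section, $S$ is a pair of pants or a two-holed projective plane, with any boundary parametrizations. Label one boundary circle $0$, and let $I$ be the set of the others. Put
$$
L=\Loc_G(S)\simeq G^2/G,\qquad Y=\Loc_G(S,\partial S),\qquad \cR=\QC(L)\ot_\bG\cH,
$$
where $L\to\bG$ is restriction to the circle $0$. This circle is part of a basis of $\pi_1(S)$, so $L\to\bG$ is smooth and surjective. Hence $X=L\times_\bG\bB$ is smooth, and $\cR=\QC^!(X\times_LX)$ is as in Section~\ref{s:squares}. We will study
$$
\cK(\cA)=\cA(S)^\tau\ot_\cR\cA(S).
$$
It carries compatible actions of $\QC(L)$ and of copies of $\cH$ indexed by $I\sqcup I$. So does $\QC^!(Z)$, where now
$$
Z=L\times_{\bG^{I\sqcup I}}\bB^{I\sqcup I}.
$$

\subsection{Cutting the double in two ways}
Choose an arc $a\subset S$ with both ends on the circle $0$, which cuts $S$ into annuli, one for each element of $I$. In the pair of pants, $a$ separates the other two circles. In the two-holed projective plane, $a$ passes once through the crosscap.

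Let $S^{(2)}$ be the double of $S$ along the circle $0$, and let $\gamma\subset S^{(2)}$ be the double of $a$. Cut $S^{(2)}$ along $\gamma$ to obtain a surface $C$. This is two pairs of pants in the first case, and a four-holed sphere in the second. Filling the two new boundary circles with disks gives a surface $\hat C$, which is a disjoint union of copies of $\Cyl$ indexed by $I$.

Attach a disk to $S^{(2)}$ along $\gamma$. The result is $\hat C$ with two disks identified, and the fold map extends to a homotopy equivalence from it to $S$. Hence
\begin{equation}\label{fold}
L\simeq\Loc_G(S^{(2)})\times_\bG BG\simeq\Loc_G(\hat C)\times_{BG\times BG}BG,
\end{equation}
where the first fiber product imposes trivial monodromy along $\gamma$. The resulting map $L\to\Loc_G(S^{(2)})=L\times_\bG L$ is the diagonal.

We compute the base change of $\cA(S^{(2)})$ to $L$ by applying (V3) first along the circle $0$, and then along $\gamma$. This gives
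\begin{equation}\label{two ways}
\cK(\cA)\simeq\cA(C)\ot_{\cH\ot\cH}\cH_1,\qquad \cH_1=\cH\ot_\bG\QC(BG).
\end{equation}
Let $\cD=\cB(D)=\QC^!(\bB\times_\bG BG)$. By (S2) there are embeddings
\begin{equation}\label{sandwich}
\cD^0\ot_{BG}\cD^0=\QC(\St\times_\bG BG)\hookrightarrow\cH_1\hookrightarrow\QC^!(\St\times_\bG BG)=\cD\ot_{BG}\cD,
\end{equation}
linear over $(\cH\ot\cH)\ot_{\bG\times\bG}\QC(BG)$.

\begin{prop}\label{double}
There is an embedding of modules $\cK(\cA)\hookrightarrow\QC^!(Z)$ that induces an equivalence $\cK(\cA)^\flat\simeq\QC(L)$. In particular $\cK(\cA)^0=\QC(Z)$, and $\Psi$ is fully faithful on compact objects of $\cK(\cA)$.
\end{prop}

\begin{proof}
The axioms give $\cA(C)\ot_{\cH\ot\cH}(\cD\ot\cD)\simeq\cA(\hat C)\simeq\cB(\hat C)$. By \eqref{two ways} and \eqref{sandwich}, $\cK(\cA)$ embeds in the base change of $\cB(\hat C)$ along the smooth map $BG\to BG\times BG$. By \eqref{fold} and (S2), this base change is $\QC^!(Z)$.

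Let $\cU$ be obtained from $\cA(C)$ by applying $\flat$ at the circles $I\sqcup I$. We claim that the embedding
\begin{equation}\label{caps}
\cU\ot_{\cH\ot\cH}(\cD^0\ot\cD^0)\hookrightarrow\cU\ot_{\cH\ot\cH}(\cD\ot\cD)\simeq\cB(\hat C)^\flat=\QC(\bG^I)
\end{equation}
is an equivalence. Given this, base change and \eqref{sandwich} show that $\cK(\cA)^\flat$ is all of $\QC(L)$. The last assertions then follow from \eqref{example} and (S1).

The convolution category $\QC^!(BG\times_\bG BG)$ acts on $\cD$, commuting with $\cH$. Let $e$ be its unit. For a representation $V$ of $G$, the object $V\ot e$ acts by tensoring with $V$. Perfect objects carry $\cD$ into $\cD^0$, because the structure sheaf acts by pushing forward to the smooth stack $\bB$ and pulling back.

For each $k$, choose a perfect complex $e_k$ and a map $e_k\to e$ whose cone $r_k$ lies in degrees $\leq-k$. The classical truncation of $BG\times_\bG BG$ is $BG$. So $r_k$ is a finite extension of objects $V\ot e[j]$ with $j\geq k$.

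Let these objects act on $\QC(\bG^I)$ through either copy of $\cD$ in \eqref{caps}, and let $c\in\QC(\bG^I)$ be perfect. Global sections on $\bG^I$ are exact. So for $j$ above a bound depending only on $c$, we have $\on{Ext}^j(c,c\ot E)=0$ for every vector bundle $E$. For large $k$ the map $c\to c\star r_k$ is therefore zero, and $c$ is a retract of $c\star e_k$. Doing this for both copies of $\cD$ shows that $c$ lies in the left side of \eqref{caps}.
\end{proof}

\subsection{The tempered part}
Put $Y'=L\times_{\bG^I}\bB^I$.

\begin{prop}\label{tempered}
The category $\cG=\cA(S)^\flat$ is a twist on $L$. Applying $\flat$ at the circle $0$ alone gives $\QC(Y')\ot_L\cG$. The tempered part of $\cA(S)$ with respect to any one boundary circle equals
$$
\cA(S)^0=\QC(Y)\ot_L\cG .
$$
\end{prop}

\begin{proof}
Let $\cV$ be obtained from $\cA(S)$ by applying $\flat$ at the circle $0$. The embedding of bimodules $\QC(X)\ot_L\QC(X)\hookrightarrow\cR$ induces an embedding
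\begin{equation}\label{VV}
\cV\ot_L\cV\hookrightarrow\cK(\cA).
\end{equation}
Consider the dense open substack of $L$ where the centralizer of the monodromy around $0$ is a maximal torus. There $X\to L$ is \'etale, so $X\times_LX$ is smooth and \eqref{VV} is an equivalence.

Apply $\flat$ at $I\sqcup I$. By Proposition~\ref{double} we get an embedding $\cG\ot_L\cG\hookrightarrow\QC(L)$ that is generically an equivalence. Its image is a compactly generated ideal, so it contains a perfect complex $c$ that is generically nonzero. Since $L$ is irreducible, $c$ has full support. An object $F$ right orthogonal to the ideal satisfies $c^\vee\ot F=0$, so all fibers of $F$ vanish and $F=0$. Hence $\cG\ot_L\cG\simeq\QC(L)$.

Next apply $\flat$ to \eqref{VV} at the second copy of $I$ only. Since $\QC^!(Z)=\cH^{\ot I}\ot_{\bG^I}\QC(L)$, we get an embedding
$$
\cV\ot_L\cG\hookrightarrow\cW^{\ot I}\ot_{\bG^I}\QC(L).
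$$
The target is tempered at every circle of $I$. So is the source, and therefore so is $\cV$. This means that $\cV=\cW^{\ot I}\ot_{\bG^I}\cG=\QC(Y')\ot_L\cG$. The tempered part of $\cA(S)$ at the circle $0$ is then $\cW\ot_\bG\cV=\QC(Y)\ot_L\cG=\cA(S)^0$. The choice of the circle $0$ was arbitrary.
\end{proof}

\subsection{The comparison functor}
Put $\cA'=\cA(S)\ot_L\cG$. Then $\cA'^0\simeq\QC(Y)=\cB(S)^0$ as $\cH(S)$-modules, and $\cA'^\tau\ot_\cR\cA'\simeq\cK(\cA)$.

\begin{prop}\label{comparison}
The equivalence of tempered parts extends to an embedding of $\cH(S)$-modules $\Phi\colon\cA'\hookrightarrow\cB(S)$.
\end{prop}

\begin{proof}
Let $c\in\cA'$ be compact. We first show that $\Psi c\in\QC(Y)$ is coherent. Let $q\colon Y\to Y'$ be the projection. For $E\in\Perf(\bB)$, the object $E\ot c$ of $\cW\ot_\cH\cA'\simeq\QC(Y')$ is compact by (R2). It is isomorphic to $E\ot\Psi c$, which Theorem~\ref{BN} identifies with $q_*(E\ot\Psi c)$. Let $E$ run through the powers of a line bundle that embeds $Y$ in a projective bundle over $Y'$. Beilinson's resolution of the diagonal shows that the pushforward of $\Psi c$ to this projective bundle is perfect. So $\Psi c\in\DCoh(Y)$.

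The functor $\Psi\colon\cB(S)\to\QC(Y)$ is $\cH(S)$-linear and fully faithful on $\DCoh(Y)$. Hence $c\mapsto\Psi c$ lifts to a functor between the compact objects of $\cA'$ and of $\cB(S)$, linear over the compact objects of $\cH(S)$. Let $\Phi$ be its ind-extension.

The functor $\Phi\ot\Phi\colon\cK(\cA)\to\cK(\cB)$ preserves compact objects and commutes with $\Psi$. By the last assertion of Proposition~\ref{tempered}, applied to $\cA$ and to $\cB$, both tempered parts are $\QC(Y)^\tau\ot_\cR\QC(Y)$. So $\Phi\ot\Phi$ is an equivalence on them. By Proposition~\ref{double}, $\Psi$ is fully faithful on compact objects of both categories. Hence $\Phi\ot\Phi$ is fully faithful, and so is $\Phi$ by Theorem~\ref{squares}.
\end{proof}

\subsection{Essential surjectivity}
We need to know that a category of coherent sheaves cannot be embedded properly in itself.

\begin{lemma}\label{self}
Let $L_1$ be a smooth stack over $\bG^n$, let $Y_1=L_1\times_{\bG^n}\bB^n$, and let $\cG_1$ be a twist on $L_1$. Let $\cC\hookrightarrow\QC^!(Y_1)$ be an embedding of modules over $\QC(L_1)\ot_{\bG^n}\cH^{\ot n}$ whose image contains $\QC(Y_1)$. Suppose a linear functor $F\colon\cC\to\cC\ot_{L_1}\cG_1$ preserves compact objects and is an equivalence on tempered parts. Then $F$ is an equivalence.
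\end{lemma}

\begin{proof}
The functor $F$ is linear over $\QC(Y_1)$, which acts through kernels on the diagonal. Its restriction to tempered parts therefore trivializes the pullback of $\cG_1$ to $Y_1$. This trivialization gives an equivalence $t\colon\cC\to\cC\ot_{L_1}\cG_1$ with $\Psi t\simeq\Psi F$. Thus $\Psi\circ t^{-1}F\simeq\Psi$. By (S1), $t^{-1}F$ is isomorphic to the identity on compact objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
It suffices to find some twist $\cG_1$ on $L$ and some equivalence of modules
\begin{equation}\label{abstract}
\cK(\cA)\simeq\cK(\cB)\ot_L\cG_1 .
\end{equation}
Indeed, Lemma~\ref{self} with $\cC=\cK(\cB)$ then shows that $\Phi\ot\Phi$ is an equivalence. By Theorem~\ref{squares} so is $\Phi$, and $S$ is standard.

First let $S$ be a pair of pants, so that $C$ consists of two pairs of pants. Proposition~\ref{comparison}, applied to each of them, gives an embedding
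$$
\Phi_C\colon\cA(C)\hookrightarrow\cB(C)\ot_{\Loc_G(C)}\cG_C
$$
for a twist $\cG_C$. By Proposition~\ref{tempered}, it is an equivalence on the tempered parts with respect to the circles $I\sqcup I$. Tensoring $\Phi_C$ with $\cD\ot\cD$ gives a functor
$$
\cB(\hat C)\simeq\cA(\hat C)\longrightarrow\cB(\hat C)\ot_{\Loc_G(C)}\cG_C,
$$
which is an equivalence by Lemma~\ref{self}. By base change, $\Phi_C$ also becomes an equivalence after tensoring with $\cD\ot_{BG}\cD$. The module $\cH_1$ is a retract of $\cD\ot_{BG}\cD$ by \eqref{sandwich}. So $\Phi_C$ becomes an equivalence after tensoring with $\cH_1$, and \eqref{two ways} gives \eqref{abstract}.

Now let $S$ be a two-holed projective plane. Then $C$ is a four-holed sphere, which is standard by the case just proved. Again \eqref{two ways} gives \eqref{abstract}.
\end{proof}

\section{Twists of the spectral categories}\label{s:twists}

Recall that $\pi=\pi_1(G)\ot\ZZ/2$. Pull back the canonical class in $H^2(BG,\pi)$ to $\Loc_G(S)\times S$. Its slant product with $\ell\in H_1(S,\ZZ/2)$ is a class $m_\ell\in H^1(\Loc_G(S),\pi)$, additive in $\ell$. The classes $m_i$ in \eqref{theta} are those of the boundary circles. They sum to zero on each component.

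By \eqref{brauer}, twists on $BG$ form the group
$$
\Hom(\pi_1(G),\ZZ/2)\big/\Hom(\pi_1(G),\ZZ)=\Hom(\pi_1(G)_{\mathrm{tors}},\ZZ/2).
$$
This explains the meaning of $\beta$. If $b$ is symmetric, then $b(m_\ell,m_\ell)$ is a sum of squares of classes in $H^1(-,\ZZ/2)$. Each square is the Chern class of a line bundle, so $b(m_\ell,m_\ell)$ defines the trivial twist.

\begin{theorem}\label{classification}
For each pair $(b,\beta)$, the categories $\cB(S)\ot_{\Loc_G(S)}\cG_S^{b,\beta}$ form a Verlinde system. Every Verlinde system is equivalent, surface by surface, to exactly one of these. On orientable surfaces the same holds with $\beta$ omitted.
\end{theorem}

\begin{proof}
\emph{Existence.} Axioms (V1) and (V2) are clear from \eqref{theta}. The class vanishes on the disk and equals $b(m_1,m_1)$ on the cylinder, which gives (V4). For (V3), glue two circles, whose classes become a common class $m$. The parity of $\chi+n$, summed over the components involved, does not change. Suppose the circles lie on one component. Then the terms of $\sum b(m_i,m_j)$ that involve them add up to $b(m,m)$. Suppose instead that they lie on two components. Then the remaining circles of each component have classes summing to $m$. The terms lost add up to $2b(m,m)=0$, and the terms gained add up to $b(m,m)$. In both cases the twist is unchanged, so (V3) follows from Theorem~\ref{BN}.

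\emph{The form $b$.} Let $\cA$ be a Verlinde system, with twists $\cG_S$ as in Theorem~\ref{standard}. If every component of $S$ has boundary, then $\cG_S\simeq\cA(S)^\flat$ by \eqref{example}, so $\cG_S$ is determined by $\cA(S)$.

Let $P$ be a pair of pants, parametrized so that filling in circle $1$ or circle $2$ gives $\Cyl$. Use the monodromies $g_1,g_2$ to identify $\Loc_G(P)$ with $G^2/G$. Represent $\cG_P$ by a class $x\in H^2(G^2/G,\ZZ/2)$. By (V3) and (V4), the twist is trivial on $\{g_1=1\}$, on $\{g_2=1\}$, and hence on their intersection $BG$. Add to $x$ the pullbacks of its three restrictions under the corresponding projections. This does not change the twist, and it arranges that $x$ itself vanishes on all three substacks.

By the K\"unneth formula, the restriction of $x$ to $G\times G$ is now $b(m_1,m_2)$ for a bilinear form $b$ on $\pi$. Since $BG$ is simply connected, the Serre spectral sequence shows that $x-b(m_1,m_2)$ is pulled back from $BG$. It vanishes on $\{g_1=g_2=1\}$, so $x=b(m_1,m_2)$.

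We have $\Pic(G\times G)=\Pic(G)\oplus\Pic(G)$, so Chern classes have no component in $H^1(G)\ot H^1(G)$. Hence $b$ is determined by $\cG_P$. Applying (V1) to a homeomorphism exchanging circles $1$ and $2$ shows that $b$ is symmetric. Since $m_0=m_1+m_2$, the class \eqref{theta} for $P$ is $b(m_1,m_2)+b(m_0,m_0)$. Thus $\cG_P\simeq\cG_P^{b,0}$.

Multiply $\cA$ by the twists $\cG_S^{b,0}$, so that $\cG_P$ becomes trivial. Filling in circle $0$ of $P$ gives a cylinder with oppositely parametrized ends, and gluing on this cylinder reverses any given parametrization. So every surface glued from disks and pairs of pants now has trivial twist. This settles the orientable case.

\emph{The class $\beta$.} Let $y$ be the twist of the M\"obius band, on $\bG$. Consider the Klein bottle with one hole. It is obtained from a pair of pants by gluing two boundary circles, so its twist is trivial. It is also a pair of pants with two M\"obius bands attached. Their core circles freely generate its fundamental group, and in these coordinates its twist on $G^2/G$ is $\mathrm{pr}_1^*y+\mathrm{pr}_2^*y$. Setting the second coordinate equal to $1$ shows that $y$ is pulled back from its restriction $\beta$ to $BG$. So $y$ is the twist $\cG^{0,\beta}$ of the M\"obius band, and it determines $\beta$.

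Every surface is glued from disks, pairs of pants and M\"obius bands. Hence the original system has twist $\cG_S^{b,\beta}$ on every surface.
\end{proof}

\begin{remark}
If every component of $S$ has boundary, the equivalence of Theorem~\ref{intro main} is unique up to tensoring with a shifted line bundle on $\Loc_G(S)$. Indeed, an $\cH(S)$-linear autoequivalence of $\cB(S)$ acts on $\cB(S)^\flat=\QC(\Loc_G(S))$ by such an object. This determines it on the tempered part, and hence on compact objects by (S1).
\end{remark}

\end{document}
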